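\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\s}[1]{\mathscr{#1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BMO}{BMO}

\title[Mixed weak type inequalities]{Mixed weak type inequalities and forward-in-time operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sawyer's mixed weak type inequality for the one-sided maximal operator, as conjectured by Mart\'in-Reyes and Ombrosi. The second weight only has to satisfy a one-sided $A_\infty$ condition, and the maximal operator can be replaced by a one-sided singular integral. These results hold in every dimension for parabolic weights with a time lag. On the line, we also obtain a maximal inequality with an arbitrary first weight and an optimal range of logarithmic bumps.
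\end{abstract}

\maketitle

\section{Introduction}
The weak type $(1,1)$ inequality for the Hardy--Littlewood maximal operator remains true when the constant level is replaced by a weight. Sawyer \cite{Sawyer1985} proved that
\begin{equation}\label{eq:sawyer}
\int_{\{Mf>v\}}uv\le C\int\abs{f}u
\end{equation}
whenever $u$ and $v$ are $A_1$ weights on the line. In other words, $f\mapsto M(fv)/v$ is of weak type $(1,1)$ with respect to $uv$, although $uv$ need not even be locally integrable. Cruz-Uribe, Martell and P\'erez \cite{CMP} extended \eqref{eq:sawyer} to $\R^n$ and to Calder\'on--Zygmund operators. Li, Ombrosi and P\'erez \cite{LOP} showed that $v\in A_\infty$ is enough.

This paper concerns the same inequality for operators that only see the future. The basic example is
\[
M^+f(t)=\sup_{h>0}\frac1h\int_t^{t+h}\abs f ,
\]
whose weights were also found by Sawyer \cite{Sawyer1986}. Let $M^-$ be the mirror image of $M^+$. The classes $A_1^+$ and $A_1^-$ are defined by $M^-u\le Cu$ and $M^+v\le Cv$, respectively. Mart\'in-Reyes and Ombrosi \cite{MRO} conjectured, up to the orientation of the line, that
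\begin{equation}\label{eq:conj}
\int_{\{M^+f>v\}}uv\le C\int\abs fu\qquad\text{for }u\in A_1^+\text{ and }v\in A_1^-.
\end{equation}
They proved the corresponding bound for the individual Hardy averaging operators whose supremum is $M^+$. As far as we know, \eqref{eq:conj} has remained open.

The difficulty is that $u$ may be any non-decreasing weight and $v$ any non-increasing one. Thus neither weight has to be doubling, and the averages of $f$, $u$ and $v$ cannot be compared on a common interval. There is a further obstacle for the one-sided singular integrals of \cite{AFMR}. The extrapolation argument of \cite{CMP} uses that an $A_1$ weight times a small power of $v$ belongs to $A_\infty$. The one-sided version of this fails already for $v(t)=e^{-t}$.

In several variables, the part of the one-sided weights is played by the parabolic Muckenhoupt classes of Kinnunen and Saari \cite{KS}, which are modelled on the doubly nonlinear parabolic equation. Their theory has been developed in \cite{KM1,KM2}, and Kong, Yang and Yuan \cite{KYY} recently identified their union with the union of the parabolic reverse H\"older classes. On the line, Lerner \cite{Lerner2026} has recently proved the one-sided $A_2$ theorem by sparse domination. We do not use the last two results.

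Our main results, Theorems \ref{thm:max} and \ref{thm:sing}, state that
\[
\int_{\{\abs{Sf}>v\}}uv\le C\int\abs fu\qquad\text{for }u\in A_1^+\text{ and }v\in A_\infty^-
\]
in $\R^{n+1}$, $n\ge0$. Here $S$ is the forward-in-time maximal operator, a forward-in-time singular integral, or the maximal truncation of the latter. The case $n=0$ contains \eqref{eq:conj}. In that case we also allow an arbitrary weight $u$ in the maximal inequality. The right-hand side then carries an $L(\log L)^\beta$ maximal function of $u$, and the estimate holds for $\beta>1$ but not for $\beta=1$.

The method comes from Saari's proof that the forward-in-time maximal operator preserves the non-negative functions of parabolic $\BMO$ \cite{Saari}. As in that paper, we stop at a box of a parabolic dyadic grid according to the average over a \emph{later} box, and we use a chain argument to compare sets separated by a time lag. For singular integrals we also use the division into small and large scales, which \cite{Saari} adapts from Bennett, DeVore and Sharpley \cite{BDS}. What we add is a packing estimate for the stopping boxes of all levels at once, Lemma \ref{lemma:packing}. We sort these boxes by the density $\sigma$ of the relevant level set of $v$. The weight $v$ then costs a factor $\log(2/\sigma)$, whereas $u$ gains a power of $\sigma$. A related sorting, by the averages of $v$, occurs in \cite{LOP}.

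Section \ref{sec:def} contains the definitions, and Section \ref{sec:prel} the chain argument and the dyadic grid. The maximal operator is treated in Section \ref{sec:max} and singular integrals in Section \ref{sec:sing}. The results on the line are collected in Section \ref{sec:one}.

\section{Notation and definitions}\label{sec:def}
Fix an integer $n\ge0$ and a number $p>1$. Points of $\R^{n+1}$ are written as $z=(x,t)$ and $\zeta=(y,s)$, where $t$ and $s$ are times. When $n=0$, the space variables are omitted. Distances and diameters refer to the metric
\[
d(z,\zeta)=\max\{\abs{x-y}_\infty,\abs{t-s}^{1/p}\}.
\]
The constants in $\lesssim$ and $\eqsim$ may depend on $n$, $p$, the parameters $\gamma$, $\kappa$ and $q$ introduced below, and the constants in the hypotheses on the weights and the operators. They never depend on $f$.

A weight is a non-negative locally integrable function, and $w(E)=\int_Ew$. We write
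\[
\av w_{E,r}=\Bigl(\frac1{\abs E}\int_Ew^r\Bigr)^{1/r},\qquad \av w_E=\av w_{E,1},\qquad \av w_{E,-\infty}=\essinf_Ew .
\]
If $E\subset F$, $\abs E\ge\sigma\abs F$ and $0<\eta\le\infty$, then
\begin{equation}\label{eq:subset}
\av w_{F,-\eta}\le\sigma^{-1/\eta}\av w_{E,-\eta}\le\sigma^{-1/\eta}\av w_E\le\sigma^{-1-1/\eta}\av w_F .
\end{equation}

\subsection{Classes of weights}
Fix a lag $\gamma\in(0,1)$. A cube $I\subset\R^n$ of side length $\rho$ and a time $t$ determine a parabolic rectangle $R$ with lower and upper parts
\[
R^-(\gamma)=I\times(t-\rho^p,t-\gamma\rho^p),\qquad R^+(\gamma)=I\times(t+\gamma\rho^p,t+\rho^p).
\]
Let $1\le q<\infty$ and $\eta=1/(q-1)\in(0,\infty]$. A weight $w$ belongs to $A_q^+$ if
\begin{equation}\label{eq:Aq}
\av w_{R^-(\gamma)}\le C\av w_{R^+(\gamma),-\eta}
\end{equation}
for all $R$. Reversing time gives $A_q^-$, and $A_\infty^\pm=\bigcup_qA_q^\pm$.

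We need one result about these classes, the reverse H\"older inequality. If $w\in A_q^+$, then there is $\varepsilon>0$ such that
\begin{equation}\label{eq:RH}
\av w_{R^-(\gamma),1+\varepsilon}\le C\av w_{R^+(\gamma)}
\end{equation}
for all $R$. See \cite[Theorem 5.2]{KS} or \cite[Theorem 5.2]{KM1}, and \cite[Section 2]{KM2} for the independence of the lag. The case $n=0$ follows from the case $n=1$ by adding a dummy space variable.

\subsection{Forward-in-time operators}
Fix $\kappa\ge1$ and let
\[
\Gamma=\{(y,s):s>0,\ \abs y_\infty^p\le\kappa s\}.
\]
Our maximal operator is
\[
M^+f(z)=\sup_{r>0}\frac1{r^{n+p}}\int_{\{\zeta\in z+\Gamma:\ d(z,\zeta)<r\}}\abs{f}.
\]
For $n=0$ this is the operator of the introduction. If $\kappa\ge1/\gamma$, then $M^+f(z)\gtrsim\av{\abs f}_{R^+(\gamma)}$ whenever $z$ is the centre of $R$ or a point of $R^-(\gamma)$. Hence $M^+$ dominates both the centred operator of \cite{KS,Saari} and the uncentred one of \cite{KM1}.

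A \emph{Calder\'on--Zygmund operator} is an $L^2$ bounded linear operator $T$ such that $Tf(z)=\int K(z,\zeta)f(\zeta)\,d\zeta$ off the support of $f$, where
\begin{gather*}
\abs{K(z,\zeta)}\le\frac{C}{d(z,\zeta)^{n+p}},\\
\abs{K(z,\zeta)-K(z',\zeta)}+\abs{K(\zeta,z)-K(\zeta,z')}\le\frac{C\,d(z,z')^\alpha}{d(z,\zeta)^{n+p+\alpha}}
\end{gather*}
for some $\alpha\in(0,1]$ and all $2d(z,z')\le d(z,\zeta)$. We call $T$ \emph{forward-in-time} if $K(z,\zeta)=0$ unless $\zeta\in z+\Gamma$. Set
\[
T^*f(z)=\sup_{\rho>0}\Bigl\lvert\int_{d(z,\zeta)>\rho}K(z,\zeta)f(\zeta)\,d\zeta\Bigr\rvert .
\]
By the unweighted theory \cite[Chapter I, Section 7]{Stein}, $T^*$ is of weak type $(1,1)$ for Lebesgue measure, and $\abs{Tf}\le T^*f+C\abs f$ almost everywhere.

\section{Preliminary results}\label{sec:prel}
Both lemmas of this section adapt constructions from \cite[Section 3]{Saari}.

\subsection{Chain argument}
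The first lemma allows us to replace the two parts of a rectangle by arbitrary sets with a time gap between them. For related statements, see \cite{KS,KM1}.

\begin{lemma}\label{lemma:chain}
Let $w\in A_q^+$, let $\varepsilon$ be as in \eqref{eq:RH}, and let $A\ge1$ and $r>0$. Suppose that
\[
\diam(E\cup F)\le Ar,\qquad \min\{\abs E,\abs F\}\ge r^{n+p}/A,
\]
and that $s-t\ge r^p/A$ for all $(x,t)\in E$ and $(y,s)\in F$. Then
\[
\av w_{E,1+\varepsilon}\lesssim_A\av w_{F,-\eta}.
\]
If $w\in A_q^-$, the same holds with $E$ and $F$ interchanged in the conclusion.
\end{lemma}

\begin{proof}
Let $\rho=\theta r$, where $\theta>0$ is small depending on $A$, $p$ and $\gamma$. Put
\[
B_z=z+[0,\rho)^n\times[0,(1-\gamma)\rho^p),\qquad e=(0,(1+\gamma)\rho^p).
\]
Up to null sets, $B_z$ and $B_{z+e}$ are the lower and upper parts of a parabolic rectangle. Suppose that $h=(h',h_0)$ satisfies
\begin{equation}\label{eq:h}
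\abs{h'}_\infty\le\rho/2,\qquad\abs{h_0}\le(1-\gamma)\rho^p/2 .
\end{equation}
Then $\abs{B_{z+e}\cap B_{z+e+h}}\ge2^{-n-1}\abs{B_z}$. Applying \eqref{eq:Aq}, and then \eqref{eq:subset} to this intersection, we get
\begin{equation}\label{eq:step}
\av w_{B_z}\lesssim\av w_{B_{z+e},-\eta}\lesssim\av w_{B_{z+e+h}}.
\end{equation}

Tile $\R^{n+1}$ by sets of the form $B_z$. Let $B_z$ be a tile meeting $E$ and $B_{z'}$ a tile meeting $F$, and write $z'-z-2e=(\xi,D)$. For small $\theta$,
\[
\abs\xi_\infty\le(A+1)r,\qquad \frac{r^p}{2A}\le D\le(A^p+1)r^p .
\]
The integer $J=\lfloor D/((1+\gamma)\rho^p)\rfloor$ therefore satisfies $J\eqsim_A\theta^{-p}$. Define $h$ by $J(e+h)=(\xi,D)$. Then
\[
\abs{h'}_\infty\lesssim_A\theta^{p-1}\rho,\qquad\abs{h_0}\le2\rho^p/J\lesssim_A\theta^p\rho^p .
\]
Since $p>1$, we can fix $\theta$ so that \eqref{eq:h} holds. Using \eqref{eq:RH}, then \eqref{eq:step} $J$ times, and finally \eqref{eq:Aq}, we obtain
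\[
\av w_{B_z,1+\varepsilon}\lesssim\av w_{B_{z+e}}\lesssim_A\av w_{B_{z'-e}}\lesssim\av w_{B_{z'},-\eta}.
\]
The tiles meeting $E$ have total measure $\lesssim_A\abs E$, and likewise for $F$. The claim follows by taking the maximum over $z$ and the minimum over $z'$. The last assertion follows by reversing time.
\end{proof}

\subsection{Dyadic grid}
The \emph{boxes} of generation $i\in\Z$ are the sets
\[
Q=2^{-i}(m'+[0,1)^n)\times2^{-\lfloor pi\rfloor}(m_0+[0,1)),\qquad (m',m_0)\in\Z^n\times\Z .
\]
We write $i(Q)=i$, $\ell(Q)=2^{-i}$ and $\tau(Q)=2^{-\lfloor pi\rfloor}$. Then
\[
\ell(Q)^p\le\tau(Q)<2\ell(Q)^p,\qquad\diam Q\le2\ell(Q).
\]
Any two boxes are nested or disjoint. A box has at most $2^{n+p+1}$ children, and their time length is at most half of that of the parent.

A \emph{forward shift} is a vector $\nu=(\nu',\nu_0)\in\Z^n\times\Z$ with $\nu_0\ge4$. The map
\[
Q\mapsto Q^\nu=Q+(\ell(Q)\nu',\tau(Q)\nu_0)
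\]
permutes the boxes of each generation. Put $L=16\kappa$.

\begin{lemma}\label{lemma:grid}
\begin{enumerate}
\item[(i)] There is a finite set $V$ of forward shifts such that, for every box $Q$ and every $z\in Q$,
\[
\{\zeta\in z+\Gamma:\tfrac12L\ell(Q)\le d(z,\zeta)\le2L\ell(Q)\}\subset W(Q):=\bigcup_{\nu\in V}Q^\nu .
\]
\item[(ii)] Let $\nu\in V$ and let $R$ be a box. There is a set $R^*$ that contains every box $Q$ with $Q^\nu\subsetneq R^\nu$, begins at least $\tau(R)$ after $R$ ends, and satisfies $\abs{R^*}\eqsim\abs R$ and $\diam(R\cup R^*)\lesssim\ell(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\zeta$ in the set on the left,
\[
s-t\ge d(z,\zeta)^p/\kappa\ge8\ell(Q)^p\ge4\tau(Q).
\]
Hence $\zeta\in Q^\nu$ for a forward shift $\nu$. The upper bound for $d(z,\zeta)$ leaves only finitely many possibilities for $\nu$.

(ii) Let $t_R$ be the initial time of $R$. If $Q^\nu\subsetneq R^\nu$, then $\tau(Q)\le\tau(R)/2$. The initial time of $Q$ is thus at least
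\[
t_R+\nu_0\tau(R)-\nu_0\tau(Q)\ge t_R+2\tau(R).
\]
We can take for $R^*$ the product of the closed $\abs{\nu'}_\infty\ell(R)$-neighbourhood of the spatial base of $R^\nu$ with the interval $[t_R+2\tau(R),t_R+(\nu_0+1)\tau(R))$.
\end{proof}

From now on $V$ is fixed, and we write
\[
a_f(Q)=\max_{\nu\in V}\av{\abs f}_{Q^\nu},\qquad\mathcal Mf(z)=\sup_{Q\ni z}a_f(Q).
\]
Decomposing $z+\Gamma$ into the annuli of Lemma \ref{lemma:grid}(i) and summing a geometric series gives
\begin{equation}\label{eq:dom}
M^+f\lesssim\mathcal Mf .
\end{equation}
If $f$ is integrable, then $a_f(Q)\le\norm f_1/\abs Q$. Hence every box with $a_f(Q)>2^k$ lies in a maximal one. The maximal ones are pairwise disjoint, and we denote their collection by $\s Q_k(f)$.

\section{The maximal operator}\label{sec:max}
Throughout this section $v\in A_q^-$ for some $q<\infty$, and $\eta=1/(q-1)$. Let
\[
\Omega_k=\{2^k<v\le2^{k+1}\},\qquad k\in\Z .
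\]
A collection $\s G$ of pairs $(k,Q)$, each equipped with a measurable set $E_{k,Q}$, is \emph{admissible for $f$} if
\begin{enumerate}
\item[(a)] the boxes paired with any fixed $k$ are pairwise disjoint;
\item[(b)] $a_f(Q)>2^k$ for all $(k,Q)\in\s G$;
\item[(c)] $E_{k,Q}\subset Q\cap\Omega_k$ for all $(k,Q)\in\s G$.
\end{enumerate}
By (a) and (c), the sets $E_{k,Q}$ are pairwise disjoint. The following lemma is the core of the paper. It does not involve $u$.

\begin{lemma}\label{lemma:packing}
Let $0<\sigma\le1$, and let $\s G$ be admissible for $f$ with $\abs{E_{k,Q}}\ge\sigma\abs Q$ for all $(k,Q)\in\s G$. Then every measurable $\phi\ge0$ satisfies
\begin{equation}\label{eq:embed}
\sum_{(k,Q)\in\s G}2^k\abs Q\essinf_{W(Q)}\phi\lesssim\log\frac2\sigma\int\abs f\phi .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\s G$ is finite. After splitting it into at most $\#V$ parts, we may also assume that one $\nu\in V$ satisfies $\av{\abs f}_{Q^\nu}>2^k$ for all $(k,Q)\in\s G$. It is enough to prove
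\begin{equation}\label{eq:pack}
\sum_{(k,Q)\in\s G}2^k\abs Q\lesssim\log\frac2\sigma\int_U\abs f,\qquad U=\bigcup_{(k,Q)\in\s G}Q^\nu .
\end{equation}
Indeed, let $\lambda>0$ and apply \eqref{eq:pack} to the pairs with $\essinf_{W(Q)}\phi>\lambda$. The corresponding set $U$ is contained in $\{\phi>\lambda\}$ up to a null set, and integration in $\lambda$ gives \eqref{eq:embed}.

Let $\varepsilon$ be the reverse H\"older exponent of $v$. Let $N$ be the least positive integer with
\begin{equation}\label{eq:N}
2^{-\varepsilon N}\sigma^{-1-(1+\varepsilon)/\eta}\le1 .
\end{equation}
Then $N\lesssim\log(2/\sigma)$. We split $\s G$ according to the residue of $k$ modulo $N$. This reduces the task to proving \eqref{eq:pack} without the logarithm when all the levels $k$ are congruent modulo $N$.

Let $R^\nu$ be maximal among the boxes $Q^\nu$, $(k,Q)\in\s G$. Let $k_R$ be the largest integer with $(k_R,R)\in\s G$, and put
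\[
\s G(R)=\{(k,Q)\in\s G:Q^\nu\subset R^\nu\}.
\]
The maximal boxes $R^\nu$ partition $U$, the collections $\s G(R)$ partition $\s G$, and $2^{k_R}\abs R<\int_{R^\nu}\abs f$. It therefore suffices to show that
\begin{equation}\label{eq:local}
\sum_{(k,Q)\in\s G(R)}2^k\abs Q\lesssim2^{k_R}\abs R .
\end{equation}
By Lemma \ref{lemma:grid}(ii), each box in this sum is either $R$ itself or a subset of $R^*$.

\subsection*{Low levels}
By (a), the terms with $k\le k_R$ add up to at most
\[
\sum_{k\le k_R}2^k\abs{R\cup R^*}\lesssim2^{k_R}\abs R .
\]

\subsection*{High levels}
If $(k,Q)\in\s G(R)$ and $k>k_R$, then $k\ge k_R+N$ and $Q\ne R$. Thus
\[
E_{k,Q}\subset R^*\cap\{v>2^{k_R+N}\}.
\]
The set $R^*$ lies in the future of $R$, and $v\le2^{k_R+1}$ on a subset of $R$ of measure at least $\sigma\abs R$. Lemma \ref{lemma:chain} and \eqref{eq:subset} give
\[
\av v_{R^*,1+\varepsilon}\lesssim\av v_{R,-\eta}\le\sigma^{-1/\eta}2^{k_R+1}.
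\]
Since the sets $E_{k,Q}$ are disjoint,
\begin{align*}
\sum_{\substack{(k,Q)\in\s G(R)\\k>k_R}}2^k\abs Q
&\le\frac1\sigma\sum_{\substack{(k,Q)\in\s G(R)\\k>k_R}}v(E_{k,Q})
\le\frac1\sigma\,2^{-\varepsilon(k_R+N)}\int_{R^*}v^{1+\varepsilon}\\
&\lesssim2^{-\varepsilon N}\sigma^{-1-(1+\varepsilon)/\eta}\,2^{k_R}\abs R .
\end{align*}
Together with \eqref{eq:N}, this proves \eqref{eq:local}.
\end{proof}

Next we bring in the weight $u$. The factor $\theta^\delta$ below will be needed for singular integrals.

\begin{lemma}\label{lemma:gain}
Let $u\in A_1^+$. There is $\delta>0$ with the following property. If $0<\theta\le1$ and $\s G$ is admissible for $f$ with $\abs{E_{k,Q}}\le\theta\abs Q$ for all $(k,Q)\in\s G$, then
\[
\sum_{(k,Q)\in\s G}\int_{E_{k,Q}}uv\lesssim\theta^\delta\int\abs fu .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ now be the reverse H\"older exponent of $u$, and put $2\delta=\varepsilon/(1+\varepsilon)$. Apply H\"older's inequality, and then Lemma \ref{lemma:chain} to $Q$ and each $Q^\nu$, $\nu\in V$. For $E\subset Q$ this gives
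\[
u(E)\le\Bigl(\frac{\abs E}{\abs Q}\Bigr)^{2\delta}\abs Q\av u_{Q,1+\varepsilon}\lesssim\Bigl(\frac{\abs E}{\abs Q}\Bigr)^{2\delta}\abs Q\essinf_{W(Q)}u .
\]
For $m\ge0$, let $\s G_m$ consist of the pairs with
\[
2^{-m-1}\theta<\abs{E_{k,Q}}/\abs Q\le2^{-m}\theta .
\]
The remaining pairs have $\abs{E_{k,Q}}=0$. As $v\le2^{k+1}$ on $E_{k,Q}$, Lemma \ref{lemma:packing} yields
\begin{align*}
\sum_{(k,Q)\in\s G}\int_{E_{k,Q}}uv
&\lesssim\sum_{m\ge0}(2^{-m}\theta)^{2\delta}\sum_{(k,Q)\in\s G_m}2^k\abs Q\essinf_{W(Q)}u\\
&\lesssim\sum_{m\ge0}(2^{-m}\theta)^{2\delta}\log\frac{2^{m+2}}\theta\int\abs fu\lesssim\theta^\delta\int\abs fu .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:max}
Let $u\in A_1^+$ and $v\in A_\infty^-$. For all measurable $f$ and all $\lambda>0$,
\[
\int_{\{M^+f>\lambda v\}}uv\lesssim\frac1\lambda\int\abs fu .
\]
The same holds for $\mathcal M$ in place of $M^+$.
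\end{theorem}

\begin{proof}
By \eqref{eq:dom}, homogeneity and monotone convergence, it is enough to consider $\mathcal M$, $\lambda=1$, and a bounded $f$ with compact support. The pairs $(k,Q)$ with $Q\in\s Q_k(f)$ and the sets $E_{k,Q}=Q\cap\Omega_k$ form an admissible collection. If $z\in\Omega_k$ and $\mathcal Mf(z)>v(z)$, then $z$ lies in a box of $\s Q_k(f)$. Hence the sets $E_{k,Q}$ cover $\{\mathcal Mf>v\}\cap\{0<v<\infty\}$. Now apply Lemma \ref{lemma:gain} with $\theta=1$.
\end{proof}

\section{Singular integrals}\label{sec:sing}
Let $T$ be a forward-in-time Calder\'on--Zygmund operator, and let $f$ be bounded with compact support. We cut $T$ into layers on which the forward averages of $f$ are under control. Each layer will be large only on a very thin subset of its stopping box, and Lemma \ref{lemma:gain} turns this thinness into a summable gain. The use of such layers for endpoint estimates follows Domingo-Salazar, Lacey and Rey \cite{DLR}.

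Let $\varphi(\rho)=\int_1^21_{\{\rho\le\omega\}}\,d\omega$ and $\psi(\rho)=\varphi(\rho)-\varphi(2\rho)$. The function $\psi$ is Lipschitz and supported in $[1/2,2]$. For a box $Q$, define
\[
T_Qf(z)=1_Q(z)\int K(z,\zeta)\,\psi\Bigl(\frac{d(z,\zeta)}{L\ell(Q)}\Bigr)f(\zeta)\,d\zeta .
\]
By Lemma \ref{lemma:grid}(i), $T_Qf$ only depends on the values of $f$ in $W(Q)$. Suppose that $z,z'\in Q$ and that the integrand is non-zero at $(z,\zeta)$ or at $(z',\zeta)$. Then $\zeta\in W(Q)$ and $d(z,\zeta)\ge6\ell(Q)\ge2d(z,z')$. The kernel estimates therefore give
\begin{equation}\label{eq:smooth}
\abs{T_Qf(z)-T_Qf(z')}\lesssim\Bigl(\frac{d(z,z')}{\ell(Q)}\Bigr)^\alpha a_f(Q),\qquad z,z'\in Q .
\end{equation}

Summing over the generations from $i$ to $j$ replaces the cutoff by
\[
\varphi(2^id/L)-\varphi(2^{j+1}d/L),\qquad d=d(z,\zeta).
\]
This is an average of sharp cutoffs to annuli. Hence, for every integrable $g$,
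\begin{equation}\label{eq:block}
\Bigl\lvert\sum_{i\le i(Q)\le j}T_Qg\Bigr\rvert\le2T^*g .
\end{equation}
For a collection $\s T$ of boxes, put
\[
F[\s T](z)=\sup_{j\in\Z}\Bigl\lvert\sum_{Q\in\s T,\ i(Q)\le j}T_Qf(z)\Bigr\rvert .
\]
At each point these sums have finitely many non-zero terms, because $f$ has compact support. Let $\s D$ be the collection of all boxes. If $2^{-j-1}L\le\rho<2^{-j}L$, the cutoffs $1_{\{d>\rho\}}$ and $1-\varphi(2^{j+1}d/L)$ only differ where $2^{-j-1}L\le d\le2^{-j}L$. By Lemma \ref{lemma:grid}(i), it follows that
\begin{equation}\label{eq:reduce}
T^*f\le F[\s D]+C\mathcal Mf .
\end{equation}

For $l\in\Z$, the $l$th layer is
\[
\s T_l=\Bigl\{Q:2^l<\sup_{Q'\supset Q}a_f(Q')\le2^{l+1}\Bigr\}.
\]
The supremum increases as $Q$ shrinks. Thus the boxes of $\s T_l$ containing a given point belong to consecutive generations. Every $Q\in\s T_l$ satisfies $a_f(Q)\le2^{l+1}$ and lies in a box of $\s Q_l(f)$. A box outside all the layers has $T_Qf=0$, so
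\begin{equation}\label{eq:layers}
F[\s D]\le\sum_{l\in\Z}F[\s T_l].
\end{equation}

\begin{lemma}\label{lemma:JN}
There is $c>0$ such that, for all $l\in\Z$, $R\in\s Q_l(f)$ and $\lambda>0$,
\[
\abs{\{z\in R:F[\s T_l](z)>\lambda2^l\}}\lesssim e^{-c\lambda}\abs R .
\]
\end{lemma}

\begin{proof}
For a box $P$, write $F_P=F[\{Q\in\s T_l:Q\subset P\}]$. Then $F[\s T_l]=F_R$ on $R$.

\subsection*{Small boxes}
Let $U$ be the union of the boxes $Q^\nu$ with $\nu\in V$, $Q\in\s T_l$ and $Q\subset P$. All of them lie within distance $C\ell(P)$ of $P$, and the average of $\abs f$ on each of them is at most $2^{l+1}$. Summing over the maximal ones gives
\[
\int_U\abs f\le2^{l+1}\abs U\lesssim2^l\abs P .
\]
We have $T_Qf=T_Q(f1_U)$ for every box $Q$ in the definition of $F_P$. Since the generations are consecutive, \eqref{eq:block} shows that $F_P\le2T^*(f1_U)$. Let $b=2^{-n-p-3}$. By the weak type $(1,1)$ of $T^*$, there is a constant $C_0$, independent of $P$, $l$ and $f$, such that
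\begin{equation}\label{eq:small}
Z_P=\{z\in P:F_P(z)>C_02^l\}\qquad\text{satisfies}\qquad\abs{Z_P}\le b\abs P .
\end{equation}

\subsection*{Large boxes}
For $P'\subsetneq P$, let $G=F[\{Q\in\s T_l:P'\subsetneq Q\subset P\}]$. Separating the generations before $i(P')$ from the others, we see that
\[
G\le F_P\le G+F_{P'}\qquad\text{on }P'.
\]
By \eqref{eq:smooth}, for $z,z'\in P'$,
\[
\abs{G(z)-G(z')}\lesssim2^l\sum_{Q\supsetneq P'}\Bigl(\frac{\ell(P')}{\ell(Q)}\Bigr)^\alpha\lesssim2^l .
\]
Consequently
\begin{equation}\label{eq:large}
F_P(z)\le F_P(z')+C2^l+F_{P'}(z),\qquad z,z'\in P'.
\end{equation}

\subsection*{Iteration}
We conclude with a John--Nirenberg type recursion, in the form used in \cite{Lerner2016}. Let $\s S(P)$ consist of the maximal boxes $P'\subset P$ with $\abs{P'\cap Z_P}>2b\abs{P'}$. By \eqref{eq:small}, they are proper subsets of $P$ and have total measure at most $\abs P/2$. They cover $Z_P$ up to a null set. By maximality,
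\[
\abs{P'\cap Z_P}\le2b\cdot2^{n+p+1}\abs{P'}=\abs{P'}/2,
\]
so we can choose $z'\in P'\setminus Z_P$ in \eqref{eq:large}. This gives a constant $C_1$ such that
\[
F_P\le C_12^l+\sum_{P'\in\s S(P)}F_{P'}
\]
almost everywhere. Each $F_{P'}$ vanishes outside $P'$. Starting from $R$ and iterating $J$ times, we find that $F_R\le JC_12^l$ outside a set of measure at most $2^{-J}\abs R$.
\end{proof}

\begin{theorem}\label{thm:sing}
Let $T$ be a forward-in-time Calder\'on--Zygmund operator, and let $u\in A_1^+$ and $v\in A_\infty^-$. For all bounded $f$ with compact support and all $\lambda>0$,
\[
\int_{\{T^*f>\lambda v\}}uv+\int_{\{\abs{Tf}>\lambda v\}}uv\lesssim\frac1\lambda\int\abs fu .
\]
\end{theorem}

\begin{proof}
Since $\abs{Tf}\le T^*f+C\abs f$ and $\int_{\{\abs f>v\}}uv\le\int\abs fu$, it is enough to treat $T^*$. By homogeneity, \eqref{eq:reduce} and Theorem \ref{thm:max}, it remains to estimate the integral of $uv$ over
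\[
H=\{F[\s D]>4v,\ \mathcal Mf\le v\}.
\]

Let $z\in H\cap\Omega_k$. Then $\mathcal Mf(z)\le2^{k+1}$, so only the layers with $l\le k$ contribute to \eqref{eq:layers} at $z$. As $\sum_{j\ge0}2^{-j/2}<4$, there is $j\ge0$ with $F[\s T_{k-j}](z)>2^{k-j/2}$. Thus $H\cap\Omega_k$ is covered by the sets
\[
E^j_{k,Q}=Q\cap\Omega_k\cap\{F[\s T_{k-j}]>2^{j/2}2^{k-j}\},\qquad j\ge0,\ Q\in\s Q_{k-j}(f).
\]
For a fixed $j$, these pairs $(k,Q)$ and sets $E^j_{k,Q}$ form a collection admissible for $2^jf$. Lemma \ref{lemma:JN} gives
\[
\abs{E^j_{k,Q}}\le\theta_j\abs Q,\qquad\theta_j=\min\{1,C\exp(-c2^{j/2})\}.
\]
By Lemma \ref{lemma:gain},
\[
\int_Huv\lesssim\sum_{j\ge0}\theta_j^\delta\,2^j\int\abs fu\lesssim\int\abs fu .\qedhere
\]
\end{proof}

\subsection{Concluding remarks}
Weights $u\in A_1(\R^n)$ and $v\in A_\infty(\R^n)$, regarded as functions constant in time, belong to $A_1^+$ and $A_\infty^-$. Apply Theorem \ref{thm:max} to $f(x)1_{(0,2h)}(t)$, restrict the left-hand side to $0<t<h$, divide by $h$ and let $h\to\infty$. This recovers the maximal inequality of \cite{LOP}.

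The direction of time in the hypothesis on $v$ cannot be reversed. On the line, let $u=1$, $f=1_{(0,1)}$ and $v(t)=\frac12(1+\max\{-t,0\})^{-1}$. The weight $v$ is non-decreasing and hence in $A_1^+$. However, $M^+f=2v$ on $(-\infty,0)$, and $v$ is not integrable there.

When $n\ge1$, our argument needs the kernel to be supported in a paraboloid. It makes no claim about kernels that fill a half-space, such as the second derivatives of the heat kernel.

\section{A one-dimensional result}\label{sec:one}
On the line, the one-sided classes are defined without a lag \cite{Sawyer1986}. For $1<q<\infty$, a weight $v$ is in Sawyer's class $A_q^-(\R)$ if
\[
\sup_{t\in\R,\ h>0}\Bigl(\frac1h\int_t^{t+h}v\Bigr)\Bigl(\frac1h\int_{t-h}^tv^{-1/(q-1)}\Bigr)^{q-1}<\infty .
\]
The union $A_\infty^-(\R)$ of these classes contains $A_1^-(\R)$. For $\beta>0$, let
\[
\norm u_{\beta,I}=\inf\Bigl\{\lambda>0:\frac1{\abs I}\int_I\frac u\lambda\log^\beta\Bigl(e+\frac u\lambda\Bigr)\le1\Bigr\}
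\]
and
\[
M^-_\beta u(t)=\sup_{h>0}\norm u_{\beta,(t-h,t)}.
\]
The first part of the next theorem contains the conjecture \eqref{eq:conj}. Two-sided mixed inequalities with an arbitrary $u$, under other hypotheses on $v$, can be found in \cite{BCP}.

\begin{theorem}
\begin{enumerate}
\item[(i)] Let $u\in A_1^+(\R)$ and $v\in A_\infty^-(\R)$. Let $T$ be a standard Calder\'on--Zygmund operator on $\R$ whose kernel $K(t,s)$ vanishes for $s<t$, and let $S$ be $M^+$, $T$ or $T^*$. Then
\[
\int_{\{\abs{Sf}>v\}}uv\le C\int\abs fu
\]
for all bounded $f$ with compact support, and for all measurable $f$ if $S=M^+$.
\item[(ii)] Let $v\in A_\infty^-(\R)$ and $\beta>1$. There is a constant $C$ such that, for every weight $u$ and every measurable $f$,
\[
\int_{\{M^+f>v\}}uv\le C\int\abs f\,M^-_\beta u .
\]
\item[(iii)] Part {\rm(ii)} is false for $\beta=1$, even for a weight $v$ in the two-sided class $A_3(\R)$.
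\end{enumerate}
\end{theorem}

\begin{proof}
We use the previous sections with $n=0$, $p=2$, $\gamma=1/2$ and $\kappa=1$. Sawyer's conditions imply the corresponding conditions with a lag, as one sees by shrinking the intervals. The usual size and H\"older estimates for $K$ imply those of Section \ref{sec:def}. Hence (i) follows from Theorems \ref{thm:max} and \ref{thm:sing}.

\subsection*{Arbitrary weights}
Put $\sigma_m=2^{1-2^m}$ for $m\ge0$, so that $\sigma_0=1$ and $\log(2/\sigma_m)\eqsim2^m$. Let $Q$ be a box, and let $E\subset Q$ satisfy $\abs E\le\sigma_m\abs Q$. Every $s\in W(Q)$ is the right endpoint of an interval $I\supset Q$ with $\abs I\lesssim\abs Q$. If $\norm u_{\beta,I}=1$, then splitting $u$ at the height $\sigma_m^{-1/2}$ gives
\[
u(E)\le\sigma_m^{-1/2}\abs E+\frac{\abs I}{\log^\beta(e+\sigma_m^{-1/2})}\lesssim2^{-m\beta}\abs Q .
\]
By homogeneity, we have in general
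\[
u(E)\lesssim2^{-m\beta}\abs Q\essinf_{W(Q)}M^-_\beta u .
\]

As before, we may assume that $f$ is bounded with compact support. Take the admissible collection from the proof of Theorem \ref{thm:max}, and let $\s G_m$ consist of the pairs with $\sigma_{m+1}<\abs{E_{k,Q}}/\abs Q\le\sigma_m$. Lemma \ref{lemma:packing} with $\phi=M^-_\beta u$ gives
\begin{align*}
\int_{\{\mathcal Mf>v\}}uv
&\lesssim\sum_{m\ge0}2^{-m\beta}\sum_{(k,Q)\in\s G_m}2^k\abs Q\essinf_{W(Q)}M^-_\beta u\\
&\lesssim\sum_{m\ge0}2^{m(1-\beta)}\int\abs f\,M^-_\beta u .
\end{align*}
The series converges since $\beta>1$, and (ii) follows from \eqref{eq:dom}.

\subsection*{The endpoint}
Let $v(t)=\dist(t,\Z)$. This periodic weight behaves like $\abs t$ near its zeros, so it belongs to $A_3(\R)$. Take $f=1_{(0,1)}$ and
\[
u=\sum_{j\ge1}\frac{4^j}j1_{E_j},\qquad E_j=(-2^j+2^{-j-2},\,-2^j+2^{-j-1}).
\]
Then $u(E_j)=2^{j-2}/j$. For $t\in E_j$ we have
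\[
M^+f(t)=\frac1{1+\abs t}>2^{-j-1}>v(t)>2^{-j-2}.
\]
Therefore
\[
\int_{\{M^+f>v\}}uv\ge\sum_{j\ge1}\frac1{16j}=\infty .
\]
On the other hand, if $0<s<1$, the interval $(s-h,s)$ can only meet $E_j$ when $h\ge2^{j-1}$. Hence
\[
\frac1h\int_{s-h}^su\log(e+u)\le\frac1h\sum_{j:\ 2^{j-1}\le h}\frac{2^{j-2}}j\log(e+4^j)\lesssim1 .
\]
It follows that $M^-_1u$ is bounded on $(0,1)$. Thus $\int\abs fM^-_1u<\infty$, which proves (iii).
\end{proof}

\end{document}
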